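\documentclass[envcountsame,envcountsect,10pt]{llncs}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\HEE}{\textnormal{\textsc{$H$-free Edge Editing}}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\NOPH}{$\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$}
\newtheorem{construction}{Construction}
\newtheorem{observation}[lemma]{Observation}

\begin{document}
\title{Dichotomy Results for the Kernelization and Approximation of $H$-free Edge Editing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For a fixed graph $H$, \HEE\ is the problem of changing at most $k$ adjacencies
of an input graph so that no induced copy of $H$ is left. It is known to be
NP-complete exactly when $H$ has at least three vertices. We refine this
dichotomy for all graphs $H$ with at least five vertices. Assuming \NOPH, the
problem has a polynomial kernel if and only if $H$ is complete or edgeless. This
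proves a conjecture of Marx and Sandeep, and leaves the claw and its complement
as the only graphs whose kernelization status is unknown. Assuming
$\mathsf{P}\neq\mathsf{NP}$, we show that the same condition characterizes the
existence of a constant-factor approximation algorithm.
\end{abstract}

\section{Introduction}

An edge modification problem asks how many adjacencies of a graph must be
changed before it acquires a prescribed property. One may be permitted to delete
edges, to add them, or to do both; the last variant is called editing. Most of
these problems are NP-hard. It is then natural to ask whether the optimum can be
approximated, and whether an instance with budget $k$ can be shrunk in
polynomial time to an equivalent instance of size $k^{O(1)}$, called a polynomial
kernel. A problem without a polynomial kernel is incompressible.

This paper is about \HEE, where the property is the absence of an induced copy of
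a fixed graph $H$. Aravind, Sandeep and Sivadasan~\cite{ASS} showed that the
problem is NP-complete exactly when $H$ has at least three vertices, and named a
dichotomy for incompressibility as a further goal. Marx and Sandeep~\cite{MS}
conjectured that the problem is incompressible for every $H$ with at least five
vertices that is neither complete nor edgeless. We prove this conjecture, under
the usual assumption \NOPH. For the same graphs we strengthen NP-hardness to
NP-hardness of approximation within every constant factor. Complete and edgeless
graphs admit both a polynomial kernel and a constant-factor approximation, so we
obtain two dichotomies.

Several ingredients come from earlier work. Removing the vertices of extreme
degree from $H$, and attaching large cliques to the input, are ideas
from~\cite{ASS} that were developed in~\cite{MS}. Selecting one of many
instances by a binary tree is due to Kratsch and Wahlstr\"om~\cite{KW}. Gadgets
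that propagate a change or protect a pair follow Cai and Cai~\cite{CC}. Long
chains of gadgets are used in~\cite{BCKP}, and gap instances are composed
in~\cite{BEW}. The new constructions replace vertices by sets of twins of
several different sizes, which protects most pairs without any gadget. Most of
them also let deletions and additions force one another in turn.

\paragraph{\textbf{Related Work:}}
\HEE\ is fixed-parameter tractable for every $H$~\cite{Cai}. The first
incompressible case was found in~\cite{KW}. Cai and Cai~\cite{CC} proved
incompressibility when $H$ or its complement is a path or cycle with at least
four edges, or is 3-connected and not complete. Polynomial kernels are known for
$P_3$~\cite{GGHN}, $P_4$~\cite{GHPP}, the diamond~\cite{CRSY} and the
paw~\cite{CKY,ELS}. The closest work is that of Marx and Sandeep~\cite{MS}, who
reduced their conjecture to nine five-vertex graphs with the help of a computer
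search over all graphs with at most eleven vertices. Our proof uses neither that
reduction nor a computer. Bel Houari-Durand, Eiben and Wahlstr\"om~\cite{BEW}
refuted the companion conjecture for deletion by giving a kernel for one of the
nine graphs, the prison, and left its editing problem open. Bliznets et
al.~\cite{BCKP} proved strong inapproximability results for deletion and
completion when $H$ is a long path, a cycle of length at least four, or a
3-connected graph with two non-edges. Belova and Bliznets~\cite{BB} reduced a
conjectured classification of approximability, which includes editing, to
finitely many graphs. The paper~\cite{ASS} also contains running-time bounds
based on the Exponential Time Hypothesis. Recent preprints announce that this
hypothesis is false (see~\cite{Tsur}); nothing below depends on it.

\paragraph{\textbf{Outline of the Paper:}}
Section~\ref{sec:pre} defines a notion of hardness that implies both lower
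bounds and gives tools for establishing it. Section~\ref{sec:base} treats the
base cases. Section~\ref{sec:main} shows that there is no smallest
counterexample and states the dichotomies. Section~\ref{sec:end} lists what
remains open.

\section{Preliminaries and Basic Tools}
\label{sec:pre}

\paragraph{\textbf{Graphs:}}
We write $\overline G$ for the complement, $\cup$ for disjoint union and $\vee$
for join. A \emph{null} graph has no edges. A graph \emph{contains} $H$ if it
has an induced copy of $H$, and a \emph{hole} is an induced cycle of length at
least four. Throughout, $n=|V(H)|$. The sets of vertices of minimum degree
$\delta(H)$ and of maximum degree $\Delta(H)$ are $V_\ell(H)$ and $V_h(H)$, or
simply $V_\ell$ and $V_h$. \emph{True twins} have equal closed neighborhoods,
and \emph{false twins} have equal open neighborhoods. A \emph{separation}
$(A,Z,B)$ is a partition of the vertices with $A,B\neq\emptyset$ and no edge
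between $A$ and $B$. The least number of changes that make $G$ $H$-free is
$\opt_H(G)$.

The \emph{claw} is $K_{1,3}$, the \emph{paw} is $K_1\vee(K_2\cup K_1)$, and the
\emph{diamond} is $K_2\vee 2K_1$. The two non-adjacent vertices of a diamond are
its \emph{tips}. We also need the following graphs.
\begin{center}
\begin{tabular}{l@{\quad}l@{\qquad}l@{\quad}l}
prison & $K_2\vee(K_2\cup K_1)$ & bull & $K_3$ with a leaf at each of two vertices\\
gem & $K_1\vee P_4$ & kite & diamond with a leaf at one tip\\
3-diamond & $K_2\vee 3K_1$ & fork & complement of the kite\\
$J$ & $K_2\vee(K_2\cup 2K_1)$ & $K_4^1$ & $K_4$ with a leaf at one vertex\\
dart & $K_1\vee(P_3\cup K_1)$ & $K_4^2$ & $K_4$ with a leaf at each of two vertices
\end{tabular}
\end{center}
A graph is \emph{exceptional} if it is complete, null, or has at most four
vertices and is neither $C_4$ nor $2K_2$. This class is closed under complements
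and induced subgraphs.

\paragraph{\textbf{Technique for Proving Lower Bounds:}}
Call a minimization problem \emph{hard} if for every integer $\gamma\geq1$ there
is a polynomial-time algorithm of the following kind. Given 3-CNF formulas
$\varphi_1,\dots,\varphi_t$ of size at most $s$, it outputs an instance and a
positive integer $k\leq(s+\log t)^{O(1)}$. The optimum of the instance is at
most $k$ if some $\varphi_j$ is satisfiable, and exceeds $\gamma k$ otherwise. A
graph $H$ is \emph{hard} if computing $\opt_H$ is hard. Clearly $H$ is hard if
and only if $\overline H$ is.

For $t=1$ the algorithm is a gap reduction from 3-SAT. For $\gamma=1$ it is an
OR-cross-composition of 3-SAT, which excludes polynomial kernels if
\NOPH~\cite{BJK}. This gives the first of the following propositions.

\begin{proposition}
\label{pro:hard}
Let $H$ be hard. Then \HEE\ is NP-hard to approximate within every constant
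factor, and it is incompressible if \NOPH.
\end{proposition}

\begin{proposition}[\cite{BGLR}]
\label{pro:cover}
For every constant $\gamma$, a 3-CNF formula can be turned in polynomial time
into a Set Cover instance and a positive integer $\kappa$ such that the optimum
is at most $\kappa$ if the formula is satisfiable, and exceeds $\gamma\kappa$
otherwise.
\end{proposition}

\subsection{Basic Tools}

The first lemma is a gap version of reductions from~\cite{ASS}. Part~(ii)
extends the reduction given there for $K_2\vee tK_1$.

\begin{lemma}
\label{lem:peel}
In each of the following situations, if $H'$ is hard then so is $H$.
\begin{enumerate}[(i)]
\item $H'=H-V_\ell$ or $H'=H-V_h$.
\item $V_\ell$ is independent, every set of two or more mutual true twins has
more than $\delta(H)$ neighbors outside it, and $H'$ arises by deleting one
vertex from each false-twin class of $V_\ell$.
\end{enumerate}
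\end{lemma}
\begin{proof}
By complementation, in (i) we may take $H'=H-V_\ell$. Given $(G',k)$, put
$K=\gamma k$ and extend $G'$ to a graph $G$ as follows. In (i), for every
injection $V(H')\to V(G')$ add $K+1$ copies of $H[V_\ell]$, each joined to the
image as in $H$. In (ii), for every set $X$ of $\delta(H)$ vertices of $G'$ add
a clique $C_X$ of $K+1$ vertices, complete to $X$.

Suppose that at most $K$ changes to $G$ leave a copy of $H'$ on $V(G')$. The
construction provides $K+1$ extensions of it to $H$ with disjoint sets of new
vertices, and one of them is untouched. So $\opt_{H'}(G')>K$ implies
$\opt_H(G)>K$.

Conversely, apply a solution for $G'$ to $G$, and suppose that a copy of $H$
remains. In (i), its new vertices have degree at most $\delta(H)$ and so belong
to its set $V_\ell$. In (ii), it uses at most one vertex of each $C_X$, by the
condition on twins. That vertex has neighborhood exactly $X$, so the new
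vertices lie in distinct false-twin classes of $V_\ell$. In both cases the old
vertices of the copy contain $H'$, a contradiction. Hence
$\opt_H(G)\leq\opt_{H'}(G')$.\qed
\end{proof}

All other reductions start from one problem. A \emph{network} $D$ is an acyclic
digraph with in- and out-degrees at most two and a \emph{root} $\rho$ of
in-degree zero. Some nodes of out-degree two and in-degree at most one are
\emph{choice nodes}. The two arcs leaving a choice node have \emph{indices} 1
and 2, and all other arcs have index 1. A set $S\ni\rho$ is \emph{closed} if
there is a map $\sigma\colon V(D)\to\{0,1,2\}$ such that
\begin{itemize}
\item $\sigma$ is nonzero exactly on $S$ and takes the value 2 only on choice nodes;
\item no arc $xy$ of index $\sigma(x)$ has $\sigma(y)=0$.
\end{itemize}
Let $\opt(D)$ be the least size of a closed set. In a minimum closed set, every
node other than $\rho$ has an in-neighbor in the set.

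\begin{lemma}
\label{lem:network}
Computing $\opt(D)$ is hard.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{pro:cover} with gap $2\gamma$ to $\varphi_j$, obtaining
the threshold $\kappa_j$. Take a binary out-tree of non-choice nodes with one
leaf per element. From the leaf of an element grow a binary out-tree whose inner
nodes are choice nodes, with one leaf per set containing the element. For each
set, merge its leaves by a binary in-tree. Let $N_j$ be the number of nodes so
far, and put $M=\lceil\log_2t\rceil+\max_j(N_j+\kappa_j)$. Append a path of
$\lceil M/\kappa_j\rceil$ nodes to each in-tree. Finally, make the $t$ roots the
leaves of a balanced binary tree whose inner nodes are choice nodes.

A cover of size at most $\kappa_j$ gives a closed set of size at most
$\lceil\log_2t\rceil+N_j+M+\kappa_j\leq2M$. Every closed set includes the
appended paths of a cover of some instance. So it has more than $2\gamma M$
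nodes if no formula is satisfiable. Take $k=2M$.\qed
\end{proof}

Replacing arcs by paths of bounded length, whose first arcs inherit the index,
does not decrease $\opt(D)$ and increases it by at most a constant factor. So it
preserves hardness. \emph{From now on every arc has been replaced by a path of
20 arcs.} Thus choice nodes and nodes of in- or out-degree two are far apart,
and the underlying graph has no cycle shorter than 40.

In a \emph{leveled graph} $G$, every vertex has a level in $\{0,\dots,5\}$.
Vertices of level 5 are \emph{heavy}. Given a positive integer $L$, a pair of
vertices of levels $i$ and $j$ \emph{costs} $L^{i+j}$. The pair is \emph{cheap}
if $i+j\leq4$, and \emph{fixed} otherwise. The cost of a graph on $V(G)$ is the
total cost of the pairs on which it differs from $G$. It is a \emph{variant} of
$G$ if all these pairs are cheap. A \emph{blow-up} replaces each vertex of level
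$i$ by $L^i$ twins, which form either a clique or an independent set.

\begin{lemma}
\label{lem:levels}
Suppose that from $D$ and $L$ one can construct, in time polynomial in $|V(D)|$
and $L$, a leveled graph $G$ and a type of blow-up for each vertex, such that
the following hold with $\lambda=1$ or with $\lambda=L^4$.
\begin{enumerate}[(a)]
\item Some variant of cost $O(\lambda\,\opt(D))$ has an $H$-free blow-up.
\item Every $H$-free variant costs at least $\lambda\min\{L,\opt(D)-1\}$.
\end{enumerate}
Then $H$ is hard.
\end{lemma}
\begin{proof}
Let $\widehat G$ be the blow-up of $G$. By (a),
$\opt_H(\widehat G)\leq c\lambda\,\opt(D)$ for an integer constant $c$.
Conversely, apply an optimal solution to $\widehat G$ and pick one copy of each
vertex of $G$ uniformly and independently. This gives an $H$-free graph on
$V(G)$. A changed pair between copies of $u\neq v$ is picked with probability
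the inverse of the cost of $uv$. So the expected cost is at most
$\opt_H(\widehat G)$. A graph that is not a variant costs at least
$L^5\geq\lambda L$. With (b) we get
$\opt_H(\widehat G)\geq\lambda\min\{L,\opt(D)-1\}$.

Given $\gamma$, take $(D,k)$ from Lemma~\ref{lem:network} with gap
$\gamma'=c\gamma+1$. Put $L=\gamma'k$ and output $(\widehat G,c\lambda k)$.\qed
\end{proof}

Below, (a) and (b) refer to this lemma, with $\lambda=L^4$ unless stated
otherwise. In proofs of (a), $S$ is a minimum closed set and $\sigma$ is its
map. If $H$ has no true twins, blowing up by cliques preserves $H$-freeness. If
$H$ has no false twins, blowing up by independent sets does. In these two cases
it is enough for (a) that the variant itself is $H$-free.

A \emph{patchwork} is a union of graphs, called \emph{pieces}, such that two
pieces share at most one vertex and every triangle lies in one piece. The pieces
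are then induced subgraphs.

\begin{observation}
\label{obs:patch}
A 2-connected chordal induced subgraph of a patchwork lies in one piece.
\end{observation}
\begin{proof}
Any two of its edges lie on a cycle, and this cycle is triangulated by chords.
Triangles that share an edge lie in the same piece.\qed
\end{proof}

\section{Base Cases}
\label{sec:base}

\subsection{Editing a few neighborhoods}

In the first four reductions, all cheap pairs are incident with one vertex or
with one triangle.

\begin{lemma}
\label{lem:star}
$K_{1,t}$ is hard for every $t\geq4$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:peel}(ii) it suffices to treat $K_{1,4}$, which has no true
twins. Subdivide $D$ once more, replacing arcs of index 1 by paths of three arcs
and arcs of index 2 by paths of two arcs. Give the old nodes color 0, the inner
nodes of each longer path colors 1 and 2 in this order, and the inner node of
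each shorter path color 2. Colors are taken modulo 3. The out-neighbors of a
non-choice node of color $c$ have color $c+1$. The arc of index $i$ from a
choice node leads to color $i$.

Turn the arcs into edges and place the nodes of color $c$ in a clique $Q_c$. The
root is heavy and the other nodes have level 4. Add to $Q_c$ a heavy vertex
$g_c$ with no neighbor outside $Q_c$. For every non-choice node $x$ of color
$c$, add to $Q_{c-1}$ a heavy vertex $g_x$ whose only neighbor outside $Q_{c-1}$
is $x$. Finally, add a vertex $z$ of level 0 adjacent only to $\rho$.

For (a), make $z$ adjacent to exactly $S$. An induced $K_{1,4}$ would have as
leaves $z$ and one vertex of each $Q_c\setminus S$, and its center would be some
$x\in S$. If $x$ is a non-choice node of color $c$, its neighbors in $Q_{c+1}$
are its out-neighbors and possibly its only in-neighbor. If $x$ is a choice
node, its neighbors in $Q_{\sigma(x)}$ are the chosen out-neighbor and possibly
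its only in-neighbor. All of these lie in $S$, so there is no such star.

For (b), the neighborhood of $z$ in a $K_{1,4}$-free variant is a closed set.
Indeed, let $x$ be a neighbor of $z$ of color $c$. If $x$ is a non-choice node
with an out-neighbor $y$ not adjacent to $z$, then $z,g_c,g_x,y$ are the leaves
of a star at $x$. If $x$ is a choice node and $z$ misses both out-neighbors
$y,y'$, take $z,g_c,y,y'$. Each neighbor of $z$ other than $\rho$ costs
$L^4$.\qed
\end{proof}

\begin{lemma}
\label{lem:cricket}
The disjoint union of a diamond and $K_1$ is hard.
\end{lemma}
\begin{proof}
We first build a triangle-free graph $B$, to be colored with $0,1,2$. Replace
each arc $xy$ of index $i$ by a path $x\alpha\beta y$, and put $j=3-i$. Forbid
color 0 at $\alpha$ and color $i$ at $\beta$. Also forbid color 0 at $\rho$ and
color 2 at every non-choice node. A color is forbidden by attaching a leaf
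precolored with it. In a proper coloring, color $i$ at $x$ forces $j$ at
$\alpha$, then 0 at $\beta$, and then a nonzero color at $y$. So the nodes of
nonzero color form a closed set. Conversely, $\sigma$ extends to a proper
coloring: give $\alpha$ color $j$ if $\sigma(x)=i$ and color $i$ otherwise, and
give $\beta$ color 0 if $\sigma(y)\neq0$ and color $j$ otherwise. The
\emph{initial} coloring is obtained by the same rule from the all-zero map.

To get $G$, replace each vertex of $B$ by four false twins. These are heavy for
the precolored leaves and have level 4 otherwise. Add a triangle $p_0p_1p_2$ of
level 0, and join $p_i$ to the twins of all vertices of initial color $i$. For
each $i$ add a clique $M_i$ of two heavy vertices, complete to the two triangle
vertices other than $p_i$. Vertices of the $M_i$ are blown up by cliques and all
others by independent sets.

For (a), reattach the twins according to the coloring given by $\sigma$. This
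changes $O(|S|)$ pairs. In the blow-up, no vertex arising from $B$ is in a
triangle. After deleting any $p_i$, all triangles lie in three cliques that
pairwise share at most one vertex, so no diamond is left. Hence every diamond
contains $p_0,p_1,p_2$, and every vertex has a neighbor in it.

For (b), consider an $H$-free variant. The triangle is intact. Otherwise $M_i$
and the missing side opposite $p_i$ form a diamond, in which a precolored leaf
of color $i$ has no neighbor. Thus $p_0,p_1,p_2$ and a vertex of $M_0$ form a
diamond, so every twin is adjacent to some $p_i$. Give each vertex of $B$ a
color $i$ such that $p_i$ is adjacent to two of its four twins. Suppose that
adjacent $u,v$ both get color $i$. Then $p_i$, one twin of $u$ and two twins of
$v$ form a diamond with no neighbor in $M_i$, which is impossible. So the
coloring is proper, and every node of nonzero color costs at least $L^4$.\qed
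\end{proof}

\begin{construction}
\label{con:apex}
Let $z\in V(H)$ have three non-neighbors $v^0,v^1,v^2$. For every node $x$ take a
copy $H_x$ of $H$, and identify all copies of $z$. Give $z$ level 0. Give the
vertices $v_x^i$ level 4, except $v_\rho^0$ and the vertices $v_x^2$ of
non-choice nodes. All other vertices, including those added later, are heavy.
Add the edges $zv_x^0$ for $x\neq\rho$.
\end{construction}

In an $H$-free variant, $z$ is adjacent to some $v_x^i$ for every $x$. Hence (b)
holds once we ensure, keeping each $H_x$ induced, that
\begin{equation}
\label{eq:conflict}
\text{for every arc $xy$ of index $i$, the edges $zv_x^i$ and $zv_y^0$ together create $H$.}
\end{equation}
For (a) we use the variant $G_\sigma$ in which $v_x^{\sigma(x)}$ is the only
neighbor of $z$ among $v_x^0,v_x^1,v_x^2$.

\begin{lemma}
\label{lem:chordal}
Let $H$ be a 2-connected chordal graph with $n\geq6$ and $\delta(H)=2$. If $H$
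has no true twins or no false twins, then $H$ is hard.
\end{lemma}
\begin{proof}
Apply Construction~\ref{con:apex} with a vertex $z$ of degree two. For every arc
$xy$ of index $i$, add a copy of $H-z$ in which the two neighbors of $z$ are
identified with $v_x^i$ and $v_y^0$. This ensures~\eqref{eq:conflict}.

Regard the copies of $H$ and of $H-z$ as the pieces of $G_\sigma$. Two pieces
share at most one vertex. As $D$ has no short cycles, a triangle not inside a
piece would be $zv_x^iv_y^0$ for an arc $xy$ of index $i$, which $\sigma$
excludes. Each piece is $H$ with an extra edge or with a missing vertex. By
Observation~\ref{obs:patch}, $G_\sigma$ is $H$-free.\qed
\end{proof}

\begin{lemma}
\label{lem:k4}
$K_4^1$ and $K_4^2$ are hard.
\end{lemma}
\begin{proof}
Neither graph has false twins. Apply Construction~\ref{con:apex} with a leaf
$z$, where $\{a,v^0,v^1,v^2\}$ is the $K_4$ and $a$ is the neighbor of $z$. For
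$K_4^2$, let $v^0$ carry the other leaf. Attach a new leaf to $z$. For every arc
$xy$ of index $i$, with $j=3-i$, add the edges of the 6-cycle
\[
a_x,\ v_y^0,\ v_x^i,\ v_y^1,\ v_x^j,\ v_y^2 .
\]
The set $\{z,a_x,v_x^i,v_y^0\}$ and the leaves attached to it
give~\eqref{eq:conflict}.

A triangle in the neighborhood of $z$ in $G_\sigma$ would be $a_xv_x^iv_y^0$ or
$a_xv_x^jv_y^2$ for such an arc. The first is excluded by $\sigma$. The second
requires $y$ to be a choice node. But then $x$ is not one, so
$j=2\neq\sigma(x)$. Thus $z$ is in no $K_4$. A 6-cycle has no vertex of degree
three and no 4-cycle, and $D$ has no short cycles. So the only copies of $K_4$
are the sets $\{a_x,v_x^0,v_x^1,v_x^2\}$. Every outside vertex has zero or two
neighbors in such a set, except for the leaf at $v_x^0$ when $H=K_4^2$. Hence
$G_\sigma$ is $H$-free.\qed
\end{proof}

\subsection{Switches and links}

A \emph{switch} is a leveled graph $A_0$ with two variants $A_1,A_2$ and three
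pairs $e_i=z_iu_i$, $i=0,1,2$. The ends of these pairs are its \emph{ports}. The
vertices $z_0,z_1,z_2$ have the same level, and $z_0\notin\{z_1,z_2\}$. A
\emph{link} is a graph $R$ with an edge $uv$. Its ports are $u$ and $v$, and its
other vertices are heavy. We require the following.
\begin{enumerate}[(S1)]
\item The pair $e_j$ is an edge of $A_i$ if and only if $i=j$.
\item Every $H$-free variant of $A_0$ that lacks $e_0$ has $e_1$ or $e_2$ as an
edge, and costs at least $L^4$.
\item Deleting $uv$ from $R$ creates $H$. So does adding a vertex adjacent to
exactly $u$ and $v$.
\item For one fixed type of blow-up, every patchwork of copies of
$A_0,A_1,A_2,R$ in which only ports are shared has an $H$-free blow-up. Here
ports that belong only to links have level 0.
\end{enumerate}

\begin{construction}
\label{con:switch}
Take a copy of $A_0$ for every node $x$. For every arc $xy$ of index $i$,
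identify $z_i^x$ with $z_0^y$ and add a link with ports $u_i^x$ and $u_0^y$. To
\emph{block} a pair, add a new vertex of level 0 and join it by links to both
ends of the pair. Block $e_0$ at the root and $e_2$ at every non-choice node.
\end{construction}

\begin{lemma}
\label{lem:switch}
If there are a switch and a link satisfying (S1)--(S4), then $H$ is hard.
\end{lemma}
\begin{proof}
Apply Construction~\ref{con:switch}. Call a triple \emph{special} if it is
$\{z_0^y,u_i^x,u_0^y\}$ for an arc $xy$ of index $i$, or a blocked pair with its
new vertex. We claim that two pieces (switches or links) share at most one
vertex, and that a triple whose pairs lie in three different pieces is special.

Since $z_0\notin\{z_1,z_2\}$ and $D$ is subdivided, a vertex is shared only by
the switches of one node and its neighbors. So the claim concerns a part of $D$
of radius at most ten, which is a tree. Over a tree, the graph is built from one
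switch by repeating one step: choose a pair $e_i$, add a new vertex, and attach
a new piece along each of the two pairs joining it to $e_i$. The claim follows
by induction on these steps.

For (a), put the switch of $x$ in state $A_{\sigma(x)}$. By (S1) no special
triple is a triangle, so (S4) applies.

For (b), consider an $H$-free variant. By (S3), every link keeps its edge and no
special triple is a triangle. So blocked pairs are non-edges, and for an arc
$xy$ of index $i$ the pairs $e_i^x$ and $e_0^y$ are not both edges. By (S2), the
nodes whose switches lack $e_0$ form a closed set, and each costs at least
$L^4$.\qed
\end{proof}

In the next three lemmas $z_0=z$ and $z_1=z_2=z'$, and both vertices have
level~0.

\begin{lemma}
\label{lem:prison}
The prison and the gem are hard.
\end{lemma}
\begin{proof}
Both graphs are 2-connected and chordal and have no false twins. By
Observation~\ref{obs:patch}, (S4) holds if the pieces are $H$-free. Both
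switches have adjacent vertices $u,u'$ of level 4, with $e_0=zu$, $e_1=z'u'$ and
$e_2=z'z$. Note that $e_0$ costs $L^4$.

For the prison, add two heavy universal vertices. In $A_0,A_1,A_2$, the set
$\{u,z,z',u'\}$ induces the complete bipartite graph with one side $\{u\}$,
$\{u'\}$, $\{u,z\}$, respectively. Each $A_i$ is complete multipartite and hence
prison-free. In a prison-free variant these four vertices contain no
$K_2\cup K_1$, so non-adjacency is transitive on them. As $uu'$ is a fixed edge,
some $e_i$ is an edge. The link is $K_5$ minus an edge joining a port to a
non-port.

For the gem, add one heavy universal vertex and another heavy vertex $y$. For
$i=1,2$, the non-edges of $A_i$ are the pairs $uz,zz',z'u',u'y$ other than
$e_i$. The non-edges of $A_0$ are $zz',z'u',zu',u'y$. All three graphs are
$P_4$-free. Suppose that a variant lacks every $e_i$. Then $\{u,z,z',u',y\}$
induces a graph with connected complement. This graph is itself connected by the
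fixed edges $yz,yz',yu,uu'$. A connected graph on two or more vertices with
connected complement contains $P_4$~\cite{Sei}, so the variant contains a gem.
The link is $K_1\vee C_4$, with an edge of the $C_4$ joining the ports.\qed
\end{proof}

\begin{lemma}
\label{lem:3diamond}
The 3-diamond and $J$ are hard.
\end{lemma}
\begin{proof}
Since $J$ contains the 3-diamond, it suffices to exhibit $J$ in (S2) and (S3).
The switch has ports $z,z',u$ of level 0, with $e_0=zu$, $e_1=z'u$ and
$e_2=z'z$. It also has a clique $T$ of nine vertices of level 4, and cliques
$C,C'$ of two heavy vertices each. Join $C$ to $T$ and to the ports, and join
$C'$ to $T$. In $A_i$, the only edge among the ports is $e_i$, and $T$ is joined
to the port outside $e_i$ only.

In any variant, two vertices $t,t'\in T$ have the same neighbors among the
ports. If they miss two non-adjacent ports, these four vertices and $C$ induce
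$J$. If they are adjacent to two non-adjacent ports, these four vertices and
$C'$ induce $J$. So in a $J$-free variant, $t$ is adjacent to exactly one of any
two non-adjacent ports. Hence the ports are not independent. Moreover, if $e_0$
is missing then $tz$ or $tu$ has been added, at cost $L^4$.

The link has three cliques $C_1,C_2,C_3$ of two heavy vertices each. Both ports
are joined to $C_1\cup C_2$, and $C_3$ is joined to $C_1$. Deleting the edge
between the ports creates a copy of $J$ whose universal vertices form $C_1$. A
new common neighbor of the ports creates one whose universal vertices are the
ports.

In every piece each neighborhood is covered by two cliques, and this remains
true after blowing up by cliques. So the blown-up pieces are claw-free and hence
$H$-free. Since all ports have level 0, they still form a patchwork, and
Observation~\ref{obs:patch} gives (S4).\qed
\end{proof}

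\begin{lemma}
\label{lem:dart}
The dart is hard.
\end{lemma}
\begin{proof}
The dart has no true twins. The switch consists of $z$, $z'$, an induced path
$p_1p_2p_3u$ of level 4, and a heavy universal vertex. Put $e_0=zu$, $e_1=z'u$
and $e_2=z'z$, so that $e_0$ costs $L^4$. In $A_0$, join $z$ to $p_3,u$ and $z'$
to $p_1,p_2$. In $A_1$, exchange the roles of $z$ and $z'$. In $A_2$, join both
to $p_1,p_2$ and to each other. Every neighborhood in $A_i$ is covered by two
cliques, so $A_i$ is dart-free.

In a dart-free variant, $\{z,z',p_1,p_2,p_3,u\}$ contains no $P_3\cup K_1$.
Suppose that $z,z',u$ are independent. If $z$ misses $p_1$, then
$\{z,p_2,p_1,u\}$ shows that it misses $p_2$, and $\{z,p_3,u,p_1\}$ shows that
it misses $p_3$. But then $\{p_1,p_2,p_3,z\}$ induces $P_3\cup K_1$. So $z$, and
likewise $z'$, is adjacent to $p_1$. Now $\{z,p_1,z',u\}$ induces
$P_3\cup K_1$. This contradiction proves (S2).

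The link is a $K_4$ through both ports, with one leaf at a port and one at a
non-port. It satisfies (S3) and is diamond-free. In every piece the neighborhood
of a port is a disjoint union of cliques, so the same holds in a patchwork. The
universal vertex of a dart is therefore not a port, and the dart lies in one
piece. This proves (S4).\qed
\end{proof}

The last two switches are assembled from smaller parts. A \emph{toggle} is a
leveled graph with two disjoint pairs $e,f$, whose ends are its ports and have
the same level. It has two distinguished variants. The \emph{$e$-state} has the
edge $e$ but not $f$, and the \emph{$f$-state} has $f$ but not $e$.

\begin{construction}
\label{con:toggle}
Take three copies of a toggle, numbered $0,1,2$. Identify ends of the three
pairs $f$ so that these pairs become the sides of a triangle. Let $e_i$ be the
pair $e$ of copy $i$. In $A_i$, copy $i$ is in the $e$-state and the other two
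are in the $f$-state.
\end{construction}

Here (S1) holds, and one side of the triangle is missing in each $A_i$. So it
suffices to check (S4) for patchworks of links and states of the toggle.

\begin{lemma}
\label{lem:bull}
The bull is hard.
\end{lemma}
\begin{proof}
The bull has no twins. The toggle has a vertex $c$ of level 0, ports $d,x,d',x'$
of level 2, vertices $a,a'$ of level 4, and heavy vertices $p,p',g,g'$. Each
port also has a heavy leaf. Join $\{p',a,d,g\}$ completely to $\{p,a',d',g'\}$,
omitting only $aa'$. Add the edges $cp,cp',xa,xg,x'a',x'g'$. Put $e=dx$ and
$f=d'x'$. The $e$-state adds $ca$ and $dx$, and the $f$-state adds $ca'$ and
$d'x'$.

The $e$-state becomes bipartite when $c$ is deleted, so its only triangles are
$cpp'$ and $cpa$. The vertices with exactly one neighbor in $cpp'$ are $d,g$
(at $p$) and $a',d',g'$ (at $p'$). For $cpa$ they are $d,g$ (at $p$) and
$d',g',x$ (at $a$). In both cases the two groups are complete to each other. So
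the $e$-state, and by symmetry the $f$-state, is bull-free.

Consider a bull-free variant. The triangle $cpp'$ with $a,a'$ forces an edge
$ca$ or $ca'$; by symmetry, say $ca$. The pair $cd$ is a non-edge, as otherwise
the triangle $cpd$ forms a bull with $g$ and the leaf of $d$. The pair $cx$ is a
non-edge, as otherwise the triangle $cax$ forms a bull with $p'$ and the leaf of
$x$. Now the triangle $cpa$ with $d,x$ forces the edge $dx$. Thus $e$ or $f$ is
present. In Construction~\ref{con:toggle} the three pairs $f$ cannot all be
edges, since their ends have leaves. As $e$ costs $L^4$, (S2) follows.

The link is obtained from a bull by joining its two leaves, which become the
ports, and attaching a new leaf to one port. It is bull-free and satisfies (S3).
No port of any piece lies in a triangle. So the triangle of a bull in a
patchwork consists of non-ports, and the bull lies in one piece. This proves
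(S4).\qed
\end{proof}

\begin{lemma}
\label{lem:kite}
The kite is hard.
\end{lemma}
\begin{proof}
The kite has no false twins. Write $(p,q;x,y)$ for a diamond with middle edge
$pq$ and tips $x,y$. A graph is kite-free exactly when, for every diamond, each
outside neighbor of a tip has a second neighbor in the diamond.

The toggle consists of two identical halves and a vertex $c$ of level 2. A half
has the following vertices, together with a heavy leaf at each of $a$ and $b$.
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
vertices & $a,b$ & $t$ & $m,z$ & $r$ & $v,w,w'$ & $g$\\
level & 0 & 1 & 2 & 3 & 4 & 5
\end{tabular}
\end{center}
The set $\{t,m,w,w'\}$ is a clique. Further, $v$ is joined to $t,m,z$; $g$ is
joined to $m,z,a,b$; and $r$ is joined to $m,c$. A tilde refers to the other
half. We put $e=ab$ and $f=\tilde a\tilde b$.
\begin{itemize}
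\item To turn a half \emph{on}, add $mz$ and $ab$, and join $a$ and $b$ to
$t,m,z,v,w,w'$.
\item To turn it \emph{off}, add $tz$, $tr$, $t\tilde r$, $cm$ and $cz$.
\end{itemize}
All these pairs are cheap. In each state of the toggle, one half is on and the
other is off.

\smallskip\noindent
Claim 1: Both states are kite-free, and no port is a tip.

The triangles meeting the half that is on lie in $\{a,b,m\}\cup X$, where
$X=\{w,w',t,v,z,g\}$. The vertices $a,b,m$ are universal in this set. So the
tips of its diamonds lie in $X$, which has no neighbor outside the set. As the
kite has no universal vertex, a kite on such a diamond would lie in $X$. But $X$
contains only one triangle.

The remaining diamonds have middle edge $tm$, $tv$ or $mr$ in the half that is
off. For $tm$, the tips are among $v,w,w',r$, and all their neighbors are
adjacent to $t$ or $m$. For $tv$, the tips are $m,z$, and each has exactly the
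neighbors $g,c$ outside $N[t]$. For $mr$, the tips are $t,c$, and each has
exactly the neighbors $z,\tilde r$ outside $N[m]$. This proves Claim~1.

\smallskip
We use the link of Lemma~\ref{lem:dart}, which also satisfies (S3) for the kite.
A diamond of a patchwork lies in one piece, and its tips are not ports. So
Claim~1 gives (S4).

Now consider a kite-free variant. The edge $tm$ is present, since otherwise
$(w,w';t,m)$ and $g$ form a kite. By the diamond $(t,m;v,w)$, the vertex $z$ is
adjacent to $m$ or $t$. A port has a leaf and so is never a tip. Hence a port
adjacent to two vertices of a triangle not containing it is adjacent to the
third.

\smallskip\noindent
Claim 2: If $mz$ is an edge, then so is $ab$.

Consecutive triangles in the list $gzm$, $zmv$, $mvt$, $mtw$, $tww'$ share an
edge. Suppose that $a$ has at most one neighbor in each. Being adjacent to $g$,
it misses $z$ and $m$. By $(z,m;g,v)$ it is adjacent to $v$, so it misses $t$.
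By $(t,m;v,w)$ and $(t,m;v,w')$ it is adjacent to $w$ and $w'$, a contradiction.
So $a$ has two neighbors in one of the triangles, and is therefore complete to
all of them. The same holds for $b$. The triangle $bmt$ now forces $ab$.

\smallskip\noindent
Claim 3: The edge $mz$ is present in at least one half.

Suppose that $mz$ is missing. Then $tz$ is present, and $(t,v;m,z)$ forces the
edge $tr$. So $Y=(t,m;r,w)$ is a diamond. Let $y\notin Y$ be adjacent to $r$ but
not to $w$. Then $y$ is adjacent to $t$ or $m$, so it is a tip of one of
$(t,m;y,w)$, $(t,r;y,m)$ and $(m,r;y,t)$. Hence every neighbor of $y$ has a
neighbor in $Y$.

Taking $y=c$, we find that $\tilde r$ has a neighbor in $Y$. This neighbor is
$t$, since the other three pairs are fixed non-edges. If $\tilde m\tilde z$ is
also missing, apply the same argument to $\tilde Y$ with $y=t$. It shows that
$w$ has a neighbor in $\tilde Y$. But all four of these pairs are fixed
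non-edges. This proves Claim~3.

\smallskip
Suppose that $e$ is missing. By Claim~2 so is $mz$, and hence $tr$ is present.
This differs from the $e$-state at cost $L^4$. By Claims~2 and~3, $f$ is
present. If this happens in all three copies in Construction~\ref{con:toggle},
the pairs $f$ form a triangle. Its vertex outside copy 0 is a port adjacent to
exactly two vertices of the triangle $\tilde a\tilde b\tilde g$ of that copy.
This is impossible, and (S2) follows.\qed
\end{proof}

\subsection{Handling 3-connected graphs}

Incompressibility is known here~\cite{CC}. We prove the gap version by similar
means, using a construction that is needed again in Section~\ref{sec:main}.

A \emph{strip} from an edge $e$ to an edge $f$ has vertices $p_1,\dots,p_q$,
where $p_1p_2=e$, $p_{q-1}p_q=f$, and the other vertices are new. Its edges are
the \emph{rungs} $p_jp_{j+1}$ and the \emph{rails} $p_jp_{j+2}$. The \emph{head}
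of the triangle $p_jp_{j+1}p_{j+2}$ is $p_jp_{j+1}$.

\begin{construction}
\label{con:frame}
Form a triple $(x,y,y')$ for every choice node $x$ with out-neighbors $y,y'$,
and a triple $(x,y,y)$ for every arc $xy$ leaving a non-choice node. Take an
edge $e_x$ for every node, and for every triple a triangle with one side called
its head. These edges and triangles are disjoint and are called \emph{hubs}. For
each triple $(x,y,y')$ add three strips of $8n$ vertices: from $e_x$ to the
head, and from the other two sides to $e_y$ and $e_{y'}$. Add one more strip,
with $L+1$ rungs, from a new edge to $e_\rho$. The result is the \emph{frame}.
Its vertices have level 0. The graph $G_0$ is the frame without the first $L$
rungs of the last strip.
\end{construction}

\begin{observation}
\label{obs:frame}
\begin{enumerate}[(i)]
\item One can delete $O(\opt(D))$ rungs from $G_0$ so that no frame triangle has
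exactly one missing side.
\item Suppose that a graph on $V(G_0)$ has all rails, and that in no frame
triangle the head is the only missing side. Then it differs from $G_0$ in at
least $\min\{L,\opt(D)\}$ pairs.
\end{enumerate}
\end{observation}
\begin{proof}
(i) For every $x\in S$, delete all rungs of the strips at $e_x$. A strip
triangle then misses zero or two sides. No triple has exactly one entry in $S$,
because $S$ is closed and because, by minimality, an out-neighbor of a choice
node $x$ is in $S$ only if $x$ is.

(ii) With fewer than $L$ changes, some rung of the last strip is still missing.
Missing rungs propagate along strips. So the nodes $x$ with $e_x$ missing form a
closed set.\qed
\end{proof}

A \emph{district} consists of a hub and the strips at it, each stopped just
before the next hub. It is an induced subgraph of the frame. It is also a
2-tree, that is, it is built from an edge by repeatedly adding a common neighbor
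to the ends of an edge. In particular it is chordal and has no $K_4$ minor. We
shall attach gadgets to edges or triangles of the frame. Since hubs are at
distance more than $3n$, every connected $n$-vertex subgraph then lies within
one district and its gadgets.

\begin{lemma}
\label{lem:3conn}
Every 3-connected graph $H$ that is not complete is hard.
\end{lemma}
\begin{proof}
Choose an induced path $awa'$ in $H$. Start from $G_0$. To every frame triangle
attach a copy of $H-\{a,w,a'\}$, with the ends of the head playing $a,a'$ and
the third vertex playing $w$. Protect all rails, and all pairs of these
$n$-vertex pieces that are not frame edges. To protect a pair, attach $L$ sets
of $n-2$ new vertices, each of which forms $H$ with the pair if the pair is
changed. All levels are 0, and $\lambda=1$.

An $H$-free variant of cost less than $L$ changes no protected pair. So (b)
follows from Observation~\ref{obs:frame}(ii). For (a), delete the rungs given by
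Observation~\ref{obs:frame}(i). A district with its gadgets is built by gluing
$n$-vertex pieces, one at a time, along pairs of vertices. A 3-connected
subgraph therefore lies in one piece. But no piece has exactly $|E(H)|$
edges.\qed
\end{proof}

\section{\HEE}
\label{sec:main}

We now prove that every graph that is not exceptional is hard. Call a
counterexample \emph{critical} if it has the least possible number of vertices.
The complement of a critical graph is critical. By Lemmas~\ref{lem:peel}
and~\ref{lem:3conn}, a critical graph $H$ has the following properties.
\begin{enumerate}[(C1)]
\item $H-V_\ell$ and $H-V_h$ are exceptional.
\item $H$ has a separation $(A,Z,B)$ with $|Z|\leq2$.
\end{enumerate}

\subsection{Handling 2-connected graphs}

\begin{lemma}
\label{lem:degree}
If $H$ is critical and $\delta(H)\geq3$, then $\overline H$ is 2-connected and
$\delta(\overline H)=2$.
\end{lemma}
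\begin{proof}
Put $X=\overline H$ and take $(A,Z,B)$ from (C2). Both $A$ and $B$ contain an
edge of $H$, so $X$ contains $C_4$. By (C1) this cycle meets $V_\ell(X)$, and
hence $\delta(X)\geq2$. Suppose that the lemma fails. Then $X$ has a separation
$(A',Z',B')$ with $|Z'|\leq2$ and $|Z'|<\delta(X)$. In particular
$|A'|,|B'|\geq2$.

If $A'$ or $B'$ avoids $A\cup B$, it equals $Z$. Otherwise pick
$p\in A'\setminus Z$ and $q\in B'\setminus Z$. They are adjacent in $H$, so both
lie in $A$, say. In $X$ the set $B$ is complete to $p$ and $q$. So $B=Z'$ and
$\delta(X)\geq3$, and we may exchange the roles of $H$ and $X$. In either case
we may assume that $A'=Z$.

In $X$, the two vertices of $Z$ have degree at most $1+|Z'|\leq\delta(X)$. So
they are adjacent, lie in $V_\ell(X)$, and are complete to $Z'\neq\emptyset$.
Also $\delta(X)\leq3$. Take $c\in Z'$, say $c\in A$. It has three neighbors in
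$H$, and they lie in $A$. Thus $|A|\geq4$, and all vertices of $B\cup Z'$ have
degree at least four in $X$. Each of the three neighbors forms an induced $C_4$
of $X$ with $c$ and two vertices of $B$. By (C1) it lies in $V_\ell(X)$, and
hence in $B'$. These three vertices and $Z$ induce a five-vertex subgraph of
$X-V_h(X)$ that is neither complete nor null. This contradicts (C1).\qed
\end{proof}

\begin{lemma}
\label{lem:simplicial}
In a 2-connected critical graph $H$, every vertex of degree two has adjacent
neighbors.
\end{lemma}
\begin{proof}
Suppose not. Choose a vertex $w$ of degree two with non-adjacent neighbors
$a,a'$, so that the distance $d$ between $a$ and $a'$ in $H-w$ is largest. Then
$w$ lies on a hole, and none of $a,w,a'$ has a true twin. We show that $H$ is
hard, which is a contradiction.

Start from $G_0$. Attach a copy of $H$ to every rail and a copy of $H-w$ to
every other frame edge, present or not, by identifying $a,a'$ with its ends. The
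new vertices are heavy and are blown up by cliques. Let $\lambda=1$. Every
$H$-free variant meets the conditions of Observation~\ref{obs:frame}(ii), so (b)
holds.

For (a), delete the rungs given by Observation~\ref{obs:frame}(i) and blow up. A
\emph{gadget} is a blown-up copy including its two ends. Its other vertices are
\emph{interior}. Suppose that the result has an induced subgraph $H^*$
isomorphic to $H$. It lies within one district and its gadgets. Call two
vertices of $H^*$ \emph{far} if they are non-adjacent and lie on no common
induced $C_4$ of $H^*$. We show that
\begin{equation}
\label{eq:far}
\text{$\Delta(H^*)\leq n-4$, and $H^*$ has three disjoint far pairs.}
\end{equation}

\smallskip\noindent
Case 1: Some hole of $H^*$ is not inside one gadget.

The frame vertices of this hole form a cycle of the district, so three of them
form a frame triangle $T$. Some side of $T$ is missing, and hence two sides
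$xy$, $xy'$ are missing. As the district has no $K_4$ minor and $H^*$ is
2-connected, each component of $H^*-T$ is attached to exactly two vertices of
$T$. Let $I$ and $I'$ be the unions of the components attached to $\{x,y\}$ and
to $\{x,y'\}$. The hole meets both.

Suppose that $I$ is a single vertex. It has degree two, and every path from $x$
to $y$ avoiding it passes through $y'$ and has length at least three. So
$d\geq3$. Then $x$ and $y$ have no common neighbor in their gadget. By
Observation~\ref{obs:frame}(i) they have none in the frame either, a
contradiction. Thus $|I|\geq2$, and likewise $|I'|\geq2$.

Every pair in $I\times I'$, $I\times\{y'\}$ or $I'\times\{y\}$ is non-adjacent
and has at most one common neighbor, so it is far. One pair of each kind can be
chosen disjointly. Moreover, every vertex other than $x$ has at least three
non-neighbors. If $\Delta(H^*)\geq n-3$, then $V_h(H^*)=\{x\}$. But $H^*-x$ is
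connected, is not complete and has at least six vertices, contrary to (C1).

\smallskip\noindent
Case 2: Every hole of $H^*$ is inside a gadget.

Let $\mu$ be the number of true-twin classes of $H$ that meet a hole. A hole in
a gadget projects to a hole of $H-w$ or of $H+aa'$, which avoids $w$. Replacing
the edge $aa'$, if it is used, by the path $awa'$ gives a hole of $H$. So the
vertices on holes of one gadget arise from at most $\mu-1$ true-twin classes of
$H$. Vertices of a gadget that arise from the same class are true twins in the
whole graph. Hence $H^*$ has holes in two different gadgets, say on the frame
edges $e$ and $f$.

By 2-connectivity, $H^*$ contains both ends of $e$, a path between them through
the interior of their gadget, and a path between them through vertices outside
the gadget. If $e$ were missing, shortest such paths would form a hole as in
Case~1. So $e$, and likewise $f$, is present. Therefore the two holes contain
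edges $I$ and $I'$ whose ends are interior. Let $y$ be an end of $e$ not in $f$,
and $y'$ an end of $f$ not in $e$. Every pair in $I\times I'$, $I\times\{y'\}$
or $I'\times\{y\}$ is far, since its common neighbors lie in the clique $e$ or
in the clique $f$. Each vertex of $I\cup I'$ has at least three non-neighbors.
If $\Delta(H^*)\geq n-3$, then $H^*-V_h(H^*)$ contains $2K_2$, contrary to (C1).

\smallskip
This proves~\eqref{eq:far}. Now $\overline{H^*}$ has minimum degree at least
three, and by (C2) it has a separation $(A,Z,B)$ with $|Z|\leq2$. In $H^*$, the
sets $A$ and $B$ are complete to each other, and each contains a non-edge. So
every far pair meets $Z$, contradicting~\eqref{eq:far}. Hence (a) holds.\qed
\end{proof}

\begin{lemma}
\label{lem:2conn}
No critical graph is 2-connected.
\end{lemma}
\begin{proof}
Otherwise, by Lemma~\ref{lem:degree}, there is a 2-connected critical graph $H$
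with $\delta(H)=2$. Call its vertices of degree two \emph{ears}. By
Lemma~\ref{lem:simplicial} each ear has adjacent neighbors, so by 2-connectivity
no two ears are adjacent. Thus $F=H-V_\ell$ is $K_2$ or is 2-connected. By (C1),
$F$ is complete or a diamond. Hence $H$ is chordal and $n\geq5$.

If $n=5$, deleting one ear leaves $K_4$ or a diamond. Then $H$ is the prison,
the gem or the 3-diamond, and is hard by Lemmas~\ref{lem:prison}
and~\ref{lem:3diamond}. So $n\geq6$, and by Lemma~\ref{lem:chordal} $H$ has both
true twins and false twins. The true twins lie in $F$. A vertex that has degree
two in $F$ is adjacent to an ear, and this ear distinguishes its two neighbors
in $F$. So $F$ is neither a triangle nor a diamond. Thus $F=K_t$ with $t=2$ or
$t\geq4$, and the false twins are ears.

Suppose that a set $T$ of two or more mutual true twins has at most two
neighbors outside it. If an ear were adjacent to $T$, then $|T|=2$, and $T$
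would have at least three outside neighbors. So all ears are attached to the two
vertices of $F-T$. This means that $H=K_2\vee(K_s\cup rK_1)$ with $s,r\geq2$. By
(C1), $s=r=2$. Then $H=J$, which is hard by Lemma~\ref{lem:3diamond}.

So there is no such set, and Lemma~\ref{lem:peel}(ii) applies. The graph $H'$
retains $F$ and at least one ear, and it has $n-1$ vertices if $t=2$. In all
cases it has at least five vertices and is neither complete nor null. By
minimality $H'$ is hard, and hence so is $H$.\qed
\end{proof}

\subsection{Dichotomy Results}

\begin{lemma}
\label{lem:all}
Every graph that is not exceptional is hard.
\end{lemma}
\begin{proof}
Otherwise there is a critical graph $H$ with
$\delta(H)\leq\delta(\overline H)$. By Lemma~\ref{lem:2conn}, neither $H$ nor
$\overline H$ is 2-connected. In particular $n\geq5$. Take a separation
$(A,Z,B)$ of $H$ with $|Z|\leq1$. If $\delta(H)\geq2$, then $|A|,|B|\geq2$ and
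$\delta(\overline H)\geq2$, which makes $\overline H$ 2-connected. So
$\delta(H)\leq1$.

\smallskip\noindent
Case 1: $\delta(H)=0$.

Let $F=H-V_\ell$. Since $\overline H$ is not 2-connected, $|V_\ell|=1$ and
$\overline F$ is disconnected. By (C1), $F$ is a complete graph on at least four
vertices, a paw, a claw or a diamond. In the first three cases $\overline H$ is
a star, the dart or $K_4^1$, and is hard by Lemma~\ref{lem:star},
\ref{lem:dart} or~\ref{lem:k4}. The fourth case is Lemma~\ref{lem:cricket}.

\smallskip
In the remaining cases $\delta(H)=1$. Then $\delta(\overline H)\geq1$, so $H$
has no universal vertex.

\smallskip\noindent
Case 2: $H$ has exactly one leaf.

The graph $H-V_\ell$ is neither complete nor null, so by (C1) it has four
vertices. Three of them have degree at least two in it, and the neighbor of the
leaf has degree one or two. So $H$ is the kite, or a paw with a new leaf
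attached to its leaf. The kite is hard by Lemma~\ref{lem:kite}. The other graph
has $H-V_h=2K_2$, contrary to (C1).

\smallskip\noindent
Case 3: $H$ has at least two leaves.

A join with a leaf has a universal vertex. So $\overline H$ is connected and has
a cut vertex $v$, and $H-v$ is a join. Take a leaf $x\neq v$ of $H$. Its
neighbor $b$ is adjacent to every other vertex except $v$, and $\Delta(H)=n-2$.

Suppose that $V_h=\{b\}$. The graph $H-b$ has the isolated vertex $x$ and an
edge at $v$, so $n=5$ by (C1). Let $p,q$ be the two remaining vertices, with $p$
adjacent to $v$. Then $q$ misses $p$, since $p\notin V_h$. It also misses $v$,
since there is a second leaf. Thus $H$ is the fork, which is hard by
Lemma~\ref{lem:kite}.

Otherwise a second vertex $b'$ has degree $n-2$. It misses only $x$, so
$b'\neq v$, and the second leaf must be $v$. Let $M=H-\{b,b',x,v\}$. Then
$H-V_\ell=K_2\vee M$ and $H-V_h=2K_1\cup M$. If $M$ had three or more vertices,
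(C1) would make it both complete and null. So $M$ is $K_1$, $K_2$ or $2K_1$, and
$H$ is the bull, $K_4^2$ or the complement of $K_4^2$. These are hard by
Lemmas~\ref{lem:bull} and~\ref{lem:k4}.\qed
\end{proof}

\begin{theorem}
\label{thm:main}
Let $H$ be a graph with at least five vertices.
\begin{enumerate}[(i)]
\item Assuming \NOPH, \HEE\ has a polynomial kernel if and only if $H$ is
complete or null.
\item Assuming $\mathsf{P}\neq\mathsf{NP}$, \HEE\ has a polynomial-time
constant-factor approximation algorithm if and only if $H$ is complete or null.
\end{enumerate}
\end{theorem}
\begin{proof}
The lower bounds follow from Lemma~\ref{lem:all} and
Proposition~\ref{pro:hard}. For complete and null graphs a polynomial kernel is
known~\cite{CC}. For $H=K_n$, deleting all edges of a maximal family of
edge-disjoint copies of $K_n$ is an $\binom n2$-approximation. The null case
follows by complementation.\qed
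\end{proof}

Together with the kernels for $P_3$, $P_4$, the diamond and the
paw~\cite{GGHN,GHPP,CRSY,CKY,ELS}, Lemma~\ref{lem:all} gives the following.

\begin{corollary}
Assume \NOPH, and let $H$ be any graph other than the claw and its complement.
Then \HEE\ has a polynomial kernel if and only if $H$ is exceptional.
\end{corollary}

\section{Concluding Remarks}
\label{sec:end}

Up to complementation, the claw is now the only graph for which the existence of
a polynomial kernel for \HEE\ is open. Our constructions do not apply to it. For
approximation, we have not treated the exceptional graphs on at most four
vertices. Nor have we excluded approximation within a factor polynomial in the
optimum, the stronger form of hardness studied in~\cite{BCKP,BB}.

Most of our base cases use deletions and additions together, so they do not
classify the deletion and completion problems. That classification must be
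different: prison-free deletion has a polynomial kernel~\cite{BEW}, whereas
prison-free editing is incompressible by Lemma~\ref{lem:prison}. It would be
interesting to find all graphs that separate the two problems in this way.

\end{document}
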